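# A counting proof of Milne's theorem on Weil-étale cohomology and zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milne proved that, under the Tate conjecture, the Weil-étale motivic cohomology groups of a smooth projective variety over a finite field are finitely generated modulo uniquely divisible groups, and that they compute the special value of the zeta function. We give a short proof. Intersection numbers split a lattice off the cohomology, and a count with finite coefficients shows that the complement is the sum of a finite group and a $\mathbb Q$-vector space. We prove the special value formula directly, including its $p$-part, without using Milne's theorem of 1986.

## 1. The theorem and its known proofs

Let $X$ be a smooth projective scheme of pure dimension $d$ over $k=\mathbb F_q$, of characteristic $p$, and put $\bar X=X\otimes_k\bar k$. Fix $r\ge0$. Let $\rho$ be the rank of the group of codimension $r$ cycles on $X$ modulo numerical equivalence. The Tate conjecture $T^r(X)$ says that the order of the pole of $Z(X,t)$ at $t=q^{-r}$ is $\rho$.

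Let $\mathbb Z(r)$ be Bloch's complex and $X_W$ the Weil-étale site. Put
$$H^i=H^i(X_W,\mathbb Z(r)),\qquad U^i=\bigcap_{n\ge1}nH^i,\qquad A^i=H^i/U^i .$$
We write $e$ for the canonical generator of $H^1(k_W,\mathbb Z)$, and also for cup product with it.

An *isogeny* is a homomorphism $g$ with finite kernel and cokernel. For an isogeny put $z(g)=\#\ker g/\#\operatorname{coker}g$; this is multiplicative under composition. When they make sense, define
$$Z^*=\lim_{t\to q^{-r}}Z(X,t)(1-q^rt)^\rho,\qquad 
\chi'=z\bigl(e\colon A^{2r}\to A^{2r+1}\bigr)\prod_{i\ne2r,2r+1}(\#A^i)^{(-1)^i}.$$
Finally, put
$$\chi(X,\mathcal O_X,r)=\sum_{i\le r,\;j}(-1)^{i+j}(r-i)\dim_kH^j(X,\Omega^i_X).$$

**Theorem** (Milne [M2, Theorems 7 and 11]). *Assume $T^r(X)$.*

*(a) Each $U^i$ is uniquely divisible. The group $A^i$ is finitely generated of rank $\rho$ for $i=2r,2r+1$, and is finite for all other $i$.*

*(b) The number $\chi'$ is defined, and $Z^*=\pm\chi'\cdot q^{\chi(X,\mathcal O_X,r)}$.*

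*(c) Suppose also that, for some prime $l$, the ideal of $l$-homologically trivial correspondences in $\mathrm{CH}^d(X\times X)_{\mathbb Q}$ is nil. Then all $U^i$ vanish, so (a) and (b) hold with $H^i$ in place of $A^i$.*

Parts (a) and (b) are the main theorem of [M2], and (c) is its complement.

### Previous work

The analogue of (b) for $\widehat{\mathbb Z}(r)$-cohomology is the main theorem of [M1]; its prime-to-$p$ part is due to Schneider [Sc]. Its $p$-part has been generalized and reproved by Milne–Ramachandran [MR], Hyslop [Hy], Mondal [Mo], Illusie [I2] and Zhang [Zh]. These results concern completed cohomology and do not give (a). Geisser [G1] obtained the Weil-étale formula under the stronger hypothesis that the $H^i$ are integral models of $l$-adic cohomology for every $l$.

The only proof of the full theorem that I know is Milne's. Its proof of (a) and (b) uses:

1. the main theorem of [M1];
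2. the theorem that $T^r(X)$ implies surjectivity of the $l$-adic cycle maps and semisimplicity of Frobenius at $1$, for all $l$ including $p$;
3. the compatibility of motivic cycle classes, products and traces with their $l$-adic counterparts, and Poincaré duality;
4. results on pure subgroups, Ulm subgroups and completions of infinite abelian groups.

### What is new

Our proof of (a) and (b) uses none of these four ingredients. Put $\rho_i=\rho$ for $i=2r,2r+1$, and $\rho_i=0$ otherwise. We first observe that, unconditionally, $H^i\cong\mathbb Z^{\rho_i}\oplus K^i$ for some group $K^i$. We then count:
$$n^{\rho_i}\cdot\#(K^i/n)\cdot\#K^{i+1}[n]\;=\;\#H^i(X,\mathbb Z/n(r))\;=\;O(n^{\rho_i}).$$
So $K^i/n$ and the $n$-torsion subgroup $K^i[n]$ have bounded order. This gives all of (a) at once, in every degree (§3).

If one quotes [M1], as Milne does, then §3 also finishes the proof of (b). We prove the formula instead (§4). There we use the Nygaard filtration, as Hyslop does, and a variant of Tate's Lemma z.4 [Ta] that treats all primes together. In §5 we prove (c) with a single correspondence, without lifting idempotents or decomposing the motive of $X$.

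Two further ideas are borrowed. The use of weights and Gabber's theorem away from the critical degrees is classical (see [G2, Proposition 4.4]). The use of Frobenius on motivic cohomology in §5 goes back to Soulé, Geisser, Kahn and Jannsen (see [Ka, §8] and [M2]).

## 2. Standard facts

We use the following five unconditional results for (a) and (b). We do not assume $X$ geometrically connected. Where a source does, apply it to each component over its field of constants.

**(F1) Weil conjectures** [De, KM]. We have $Z(X,t)=\prod_iP_i(t)^{(-1)^{i+1}}$, where $P_i(t)=\prod_\alpha(1-\alpha t)\in\mathbb Z[t]$ and $|\alpha|=q^{i/2}$. The $\alpha$ are the eigenvalues of the Frobenius endomorphism on $H^i(\bar X,\mathbb Q_l)$ for each $l\ne p$, and on $H^i_{\rm crys}(X/W(k))[1/p]$.

**(F2) Gabber's theorem** [Ga]. For almost all $l$, all the groups $H^i(\bar X,\mathbb Z_l)$ are torsion-free.

**(F3) Finite coefficients** [GL1, Theorem 8.5], [GL2, Theorem 1.5]. Let $\mathbb Z/n(r)=\mathbb Z(r)\otimes^L\mathbb Z/n$. On the étale site, and compatibly with $s$,
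$$\mathbb Z/l^s(r)\simeq\mu_{l^s}^{\otimes r}\quad(l\ne p),\qquad \mathbb Z/p^s(r)\simeq W_s\Omega^r_{\log}[-r].$$
Étale and Weil-étale cohomology agree for torsion coefficients [G1]. Hence there are exact sequences
$$0\to H^i/n\to H^i(X,\mathbb Z/n(r))\to H^{i+1}[n]\to0.\tag{1}$$

**(F4) Intersection numbers** [G1, §7]. Weil-étale motivic cohomology has cup products and multiplicative cycle maps $\mathrm{CH}^j(X)\to H^{2j}(X_W,\mathbb Z(j))$. There is a homomorphism $\operatorname{tr}\colon H^{2d+1}(X_W,\mathbb Z(d))\to\mathbb Z$ with $\operatorname{tr}(e\cdot c)=\deg c$ for every zero-cycle $c$. We use no duality statement about it.

**(F5) The Nygaard filtration** [I1], [BMS, Lemma 8.2 and Proposition 8.4]. The de Rham–Witt complex $W\Omega^\bullet$ of $X$ computes crystalline cohomology, which is finitely generated over $W(k)$. Its Frobenius $\varphi$ is $p^iF$ in degree $i$. Put $\mathcal N^0=W\Omega^\bullet$, and for $j\ge1$ consider the subcomplex
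$$\mathcal N^j=\bigl(p^{j-1}VW\mathcal O\to\cdots\to VW\Omega^{j-1}\to W\Omega^j\to W\Omega^{j+1}\to\cdots\bigr).$$
Then $\mathcal N^j/\mathcal N^{j+1}\simeq\tau_{\le j}\Omega_X^\bullet$. By the Cartier isomorphism, the cohomology sheaves of this quotient are the $\Omega_X^i$, in degrees $i=0,\dots,j$.

Let $\iota\colon\mathcal N^r\to W\Omega^\bullet$ be the inclusion. On the pro-étale site, $W\Omega^r_{\log}=R\varprojlim_sW_s\Omega^r_{\log}$, and there is an exact sequence of complexes
$$0\to W\Omega^r_{\log}[-r]\to\mathcal N^r\xrightarrow{\ \iota-p^{-r}\varphi\ }W\Omega^\bullet\to0.\tag{2}$$

### The hypothesis

From now on assume $T^r(X)$. Let $m_i$ be the multiplicity of $q^r$ as a reciprocal root of $P_i$. Let $\delta_i\in\mathbb Q^\times$ be the product of $1-\alpha/q^r$ over the other reciprocal roots $\alpha$ of $P_i$. By (F1), $m_i=0$ for $i\ne2r$, so $T^r(X)$ says that $m_{2r}=\rho$. Thus
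$$\rho_i=m_{i-1}+m_i,\qquad Z^*=\prod_i\delta_i^{(-1)^{i+1}}.\tag{3}$$

### Reduction to the prime field

Write $q=p^h$ and regard $X$ as an $\mathbb F_p$-scheme. This does not change $\rho$, the number $q^{\chi(X,\mathcal O_X,r)}$, or (by Shapiro's lemma) the groups $H^i$. It replaces $Z(X,t)$ by $Z(X,t^h)$, and $e$ by $he$. So $T^r(X)$ and (a) are unaffected. The number $Z^*$ is divided by $h^\rho$ and, given (a), so is $\chi'$. Hence (b) is unaffected too.

*Until the end of §4 we therefore take $k=\mathbb F_p$.*

### An exact sequence for each prime

Let $H^i_l$ be the $i$-th cohomology group of $R\varprojlim_sR\Gamma(X,\mathbb Z/l^s(r))$. By (F3), for every prime $l$ there is a long exact sequence
$$\cdots\to H^i_l\xrightarrow{\lambda}N^i\xrightarrow{f^i}M^i\xrightarrow{\partial}H^{i+1}_l\to\cdots,\tag{4}$$
together with maps $\iota^i\colon N^i\to M^i$, defined as follows.

* For $l\ne p$, (4) is the Hochschild–Serre sequence. Here $N^i=M^i=H^i(\bar X,\mathbb Z_l(r))$, the map $f^i$ is $1$ minus the geometric Frobenius, and $\iota^i$ is the identity.
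* For $l=p$, (4) is the cohomology sequence of (2). Here $N^i=H^i(X,\mathcal N^r)$, $M^i=H^i_{\rm crys}(X/\mathbb Z_p)$, and $\iota^i$ is induced by $\iota$.

By (F5), $W\Omega^\bullet/\mathcal N^r$ is an iterated extension of the complexes $\Omega^i_X[-i]$ for $0\le i<r$, the $i$-th occurring $r-i$ times. Its cohomology groups are therefore finite, and the alternating product of their orders is $p^{\chi(X,\mathcal O_X,r)}$. So for every $l$ the maps $\iota^i$ are isogenies, and
$$\prod_iz(\iota^i)^{(-1)^i}=\bigl|p^{\chi(X,\mathcal O_X,r)}\bigr|_l,\tag{5}$$
where $|l|_l=1/l$. In particular, all terms of (4) are finitely generated $\mathbb Z_l$-modules. They vanish for $i\notin[0,2d+1]$. Finally, (F1) gives:

$(*)$ *On $N^i\otimes\mathbb Q$, the endomorphism $(\iota^i)^{-1}f^i$ has the eigenvalue $0$ with algebraic multiplicity $m_i$, and the product of its other eigenvalues is $\delta_i$.*

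## 3. Proof of (a)

**Lemma 1.** *Let $K$ be an abelian group such that $\#(K/n)$ and $\#K[n]$ are bounded for $n\ge1$. Then $K$ is the direct sum of a finite group and a $\mathbb Q$-vector space.*

*Proof.* Neither order decreases when $n$ is replaced by a multiple, so some $n$ maximizes both. Then $mnK=nK$ and $K[mn]=K[n]$ for all $m\ge1$. The first equality says that $nK$ is divisible, and the second that it is torsion-free. A divisible subgroup is a direct summand, and $K/nK$ is finite. ∎

**Step 1: split off a lattice.** By the definition of $\rho$, there are cycles $a_1,\dots,a_\rho$ of codimension $r$ and $b_1,\dots,b_\rho$ of dimension $r$ whose intersection matrix is nonsingular. Define
$$\beta\colon H^{2r+1}\to\mathbb Z^\rho,\qquad \beta(y)=\bigl(\operatorname{tr}(y\cdot b_1),\dots,\operatorname{tr}(y\cdot b_\rho)\bigr).$$
By (F4), the map $\beta e\colon H^{2r}\to\mathbb Z^\rho$ sends $a_1,\dots,a_\rho$ to the rows of that matrix. So the images of $\beta e$ and $\beta$ are both free of rank $\rho$. A surjection onto a free group splits. Hence, for every $i$, we can write
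$$H^i\cong\mathbb Z^{\rho_i}\oplus K^i.$$

**Step 2: bound the cohomology with finite coefficients.** Fix $i$. We claim that there is a constant $c$ such that
$$\#H^i(X,\mathbb Z/n(r))\le c\,n^{\rho_i}\qquad\text{for all }n\ge1.\tag{6}$$
It suffices to prove this for the powers of each prime $l$, with a constant $c_l$ that equals $1$ for almost all $l$.

By (4) and $(*)$, the module $H^i_l$ has rank at most $m_{i-1}+m_i=\rho_i$. Since $H^i_l$ and $H^{i+1}_l$ are finitely generated, the exact sequence
$$0\to H^i_l/l^s\to H^i(X,\mathbb Z/l^s(r))\to H^{i+1}_l[l^s]\to0$$
shows that some $c_l$ exists.

By (F2), for almost all $l\ne p$ every $M^j$ is free and every $\delta_j$ is an $l$-adic unit. For such $l$ we have $H^j(\bar X,\mathbb Z/l(r))=M^j/l$. By $(*)$, the characteristic polynomial of $f^j$ still vanishes to order exactly $m_j$ at $0$ after reduction modulo $l$. So the kernel and cokernel of $f^j$ on $M^j/l$ have dimension at most $m_j$.

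The Hochschild–Serre sequence modulo $l$ now gives $\#H^i(X,\mathbb Z/l(r))\le l^{\rho_i}$. Since $\mathbb Z/l^s(r)$ is an iterated extension of $s$ copies of $\mathbb Z/l(r)$, we get $\#H^i(X,\mathbb Z/l^s(r))\le l^{s\rho_i}$. So we may take $c_l=1$, and (6) follows.

**Step 3: compare.** By Step 1, (1) and (6),
$$n^{\rho_i}\cdot\#(K^i/n)\cdot\#K^{i+1}[n]=\#H^i(X,\mathbb Z/n(r))\le c\,n^{\rho_i}.$$
Such a bound holds for each $i$, so Lemma 1 applies to every $K^i$. Thus
$$H^i\cong\mathbb Z^{\rho_i}\oplus(\text{a finite group})\oplus(\text{a }\mathbb Q\text{-vector space}).$$
The last summand is $\bigcap_n nH^i=U^i$. This proves (a). ∎

**Two consequences.** Take the inverse limit of the sequences (1) of finite groups over $n=l^s$. The right-hand terms have limit zero, because the torsion subgroup of $H^{i+1}$ is finite. We obtain isomorphisms, compatible with $e$,
$$A^i\otimes\mathbb Z_l\cong H^i_l.\tag{7}$$
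In particular, $A^i=0$ for $i\notin[0,2d+1]$.

Next, $\beta$ factors through $A^{2r+1}$, and $\beta e$ has rank $\rho$. So $e\colon A^{2r}\to A^{2r+1}$ is a map of rank $\rho$ between finitely generated groups of rank $\rho$, that is, an isogeny. Hence $\chi'$ is defined.

## 4. Proof of (b)

Both sides of the formula are nonzero rational numbers, so it suffices to compare their $l$-adic absolute values for each prime $l$. Fix $l$.

**Lemma 2.** *Cup product $e\colon H^i_l\to H^{i+1}_l$ equals $\pm\,\partial\circ\iota^i\circ\lambda$.*

*Proof.* For $l\ne p$ this is the usual description of cup product for the infinite cyclic group generated by Frobenius. Its cohomology with coefficients in a complex $C$ is computed by the total complex of $1-\mathrm{Frob}\colon C\to C$, and $e$ acts, up to sign, by the identity from the first copy of $C$ to the second.

For $l=p$, let $\sigma$ be the Frobenius of $W(\bar k)$, and choose $u\in W(\bar k)$ with $u-\sigma u=1$. Since $k=\mathbb F_p$, the map $\sigma$ is also the action of the Frobenius element of $\operatorname{Gal}(\bar k/k)$. So the Galois module $E=\mathbb Z_p\oplus\mathbb Z_pu$ is an extension
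$$0\to\mathbb Z_p\to E\xrightarrow{1-\sigma}\mathbb Z_p\to0$$
with class $\pm e$. Regard $E$ as a pro-étale subsheaf of $W\mathcal O_X$, and put $L=W\Omega^r_{\log}[-r]$.

Sections $w$ of $E$ and $x$ of $W\Omega^r_{\log}$ are closed, so multiplication is a map of complexes $E\otimes_{\mathbb Z_p}L\to\mathcal N^r$. Since $Fx=x$, we have
$$(\iota-p^{-r}\varphi)(wx)=wx-F(wx)=(w-\sigma w)\,x.$$
Multiplication therefore maps the exact sequence $0\to L\to E\otimes L\to L\to0$ to the sequence (2). It induces the identity on the left and the inclusion $L\to W\Omega^\bullet$ on the right. Comparing connecting homomorphisms gives the lemma. ∎

**Lemma 3.** *Let $f,\iota\colon N\to M$ be maps of finitely generated $\mathbb Z_l$-modules. Suppose that $\iota$ and the map $\bar\iota\colon\ker f\to\operatorname{coker}f$ that it induces are isogenies. Let $\delta$ be the product of the nonzero eigenvalues of $\iota^{-1}f$ on $N\otimes\mathbb Q$. Then $z(\bar\iota)=z(\iota)\,|\delta|_l$.*

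*Proof.* Put $K=\ker f$ and $\kappa=\#(K\cap\ker\iota)$. Let $f',\iota'\colon N/K\to M/\iota K$ be the induced maps. The snake lemma gives $z(\iota)=\kappa\,z(\iota')$.

The maps $\bar\iota$ and $f'$ have the same cokernel, $M/(fN+\iota K)$. Moreover, $f$ maps $\ker f'$ isomorphically onto $fN\cap\iota K$, and $\iota$ maps $\ker\bar\iota$ onto the same group with kernel of order $\kappa$. So $f'$ is an isogeny and $z(\bar\iota)=\kappa\,z(f')$.

For any isogeny $g\colon P\to Q$ of finitely generated $\mathbb Z_l$-modules, we have $z(g)=|\det g|_l\cdot\#P_{\rm tors}/\#Q_{\rm tors}$, where the determinant is taken in bases modulo torsion. Hence
$$z(\bar\iota)/z(\iota)=z(f')/z(\iota')=|\det(\iota'^{-1}f')|_l.$$
Finally, $\iota'^{-1}f'$ is the map induced by $\iota^{-1}f$ on $N\otimes\mathbb Q$ modulo the kernel of $\iota^{-1}f$. It is invertible, so its determinant is $\delta$. ∎

Now break (4) into short exact sequences
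$$0\to\operatorname{coker}f^{i-1}\xrightarrow{\partial}H^i_l\xrightarrow{\lambda}\ker f^i\to0,$$
and let $\bar\iota^i\colon\ker f^i\to\operatorname{coker}f^i$ be induced by $\iota^i$. For $i\ne2r$, the map $f^i$ is an isogeny by $(*)$, so
$$z(\bar\iota^i)=\#\ker f^i/\#\operatorname{coker}f^i .$$

In degree $2r$, Lemma 2 factors $\pm e$ as
$$H^{2r}_l\xrightarrow{\lambda}\ker f^{2r}\xrightarrow{\bar\iota^{2r}}\operatorname{coker}f^{2r}\xrightarrow{\partial}H^{2r+1}_l.$$
The outer maps are isogenies by the short exact sequences, and the composite is an isogeny by §3. Hence $\bar\iota^{2r}$ is an isogeny, and
$$z\bigl(e\colon H^{2r}_l\to H^{2r+1}_l\bigr)=z(\bar\iota^{2r})\,\frac{\#\operatorname{coker}f^{2r-1}}{\#\ker f^{2r+1}}.$$
For $i\ne2r,2r+1$ we have $\#H^i_l=\#\operatorname{coker}f^{i-1}\cdot\#\ker f^i$.

By (7), the alternating product of these quantities is the $l$-part of $\chi'$. Applying Lemma 3 with $(*)$, and then (5) and (3), we get
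$$|\chi'|_l^{-1}=\prod_iz(\bar\iota^i)^{(-1)^i}=\prod_i\bigl(z(\iota^i)\,|\delta_i|_l\bigr)^{(-1)^i}=\bigl|p^{\chi(X,\mathcal O_X,r)}\bigr|_l\cdot|Z^*|_l^{-1}.$$
This holds for every $l$, which proves (b). ∎

## 5. Proof of (c)

We return to the original field $k=\mathbb F_q$. Put $C^i=\mathrm{CH}^r(X,2r-i)\otimes\mathbb Q$. We use two more standard facts.

* There is an isomorphism $H^i\otimes\mathbb Q\cong C^i\oplus C^{i-1}$ [G1, Theorem 7.1].
* The ring $\mathrm{CH}^d(X\times X)_{\mathbb Q}$ acts on $C^i$ by pull-back, product and push-forward, and the Frobenius correspondence $\mathrm{Fr}$ acts as $q^r$ (see [Ka, §8]).

Replace the cycles $b_j$ of §3 by rational linear combinations that are dual to the $a_j$. Let $\pi=\sum_jb_j\times a_j$. This correspondence acts by
$$x\mapsto\sum_j\langle x,b_j\rangle\,a_j,$$
where $\langle x,b_j\rangle$ is the push-forward of $x\cdot b_j$ to $\operatorname{Spec}k$.

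Let $B$ be the total rational $l$-adic cohomology of $\bar X$, or the rational crystalline cohomology of $X$ if $l=p$. By (F1) and $T^r(X)$, the characteristic polynomial of $\mathrm{Fr}$ on $B$ is $(T-q^r)^\rho g(T)$, with $g\in\mathbb Q[T]$ and $g(q^r)\ne0$. So $g(\mathrm{Fr})$ maps $B$ into the generalized $q^r$-eigenspace, which has dimension $\rho$.

The classes of $a_1,\dots,a_\rho$ lie in this space and are linearly independent, so they span it. They are fixed by $\pi$. Thus the correspondence $(1-\pi)\,g(\mathrm{Fr})$ is homologically trivial, and by hypothesis it is nilpotent.

On $C^i$ this correspondence acts as $g(q^r)(1-\pi)$. So $1-\pi$ is nilpotent on $C^i$, and $\pi$ is invertible there. But $\pi$ factors through $\mathrm{CH}^0(\operatorname{Spec}k,2r-i)_{\mathbb Q}^{\,\rho}$, which is $\mathbb Q^\rho$ for $i=2r$ and zero otherwise. Hence $\dim C^i\le m_i$, and
$$\dim(H^i\otimes\mathbb Q)\le m_i+m_{i-1}=\rho_i=\operatorname{rank}A^i.$$
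Since $U^i$ is a $\mathbb Q$-vector space by (a), it is zero. ∎
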